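# Exact inversion of powder neutron spectra for the crystalline-electric fields of rare-earth selenide spinels

Claude

*Autonomous unpublished manuscript*

## Abstract

The crystal electric field (CEF) of a rare-earth ion is normally obtained by least-squares fits to powder inelastic neutron scattering (INS) data, with no guarantee of uniqueness. We solve this inverse problem analytically for the trigonal site of the spinels MgRE₂Se₄ (RE = Ho, Er, Tm, Yb). For Ho, Er and Tm, symmetry-resolved moments of the complete spectrum give all six CEF parameters in closed form, outside an explicit set of hyperplanes. For Yb, we find every Hamiltonian compatible with a base-temperature spectrum, and prove that adding the thermally excited lines makes the solution unique for almost every Hamiltonian. No absolute normalization is needed. The published spectrum of MgYb₂Se₄, which was assigned $g_\parallel=5.19$ and $g_\perp=0.92$, is reproduced equally well by an XY doublet with $g_\parallel=0$, $g_\perp=3.79$ and by an isotropic doublet with $g=2.58$. The magnetization evidence for strong anisotropy does not survive an exact powder average. A line at 3.12 meV distinguishes these three models.

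## I. Introduction

In frustrated rare-earth magnets, the CEF decides whether the low-energy moments are Ising-like, planar or absent, and so limits the phases that can form [1]. The chalcogenide spinels are a good example. Their rare-earth ions form a pyrochlore lattice with $D_{3d}$ site symmetry. MgEr₂Se₄ is a spin-ice candidate [2], whereas the Yb compounds order antiferromagnetically [3].

Reig-i-Plessis *et al.* measured the CEF excitations of MgHo₂Se₄, MgTm₂Se₄ and MgYb₂Se₄ and fitted six parameters to each [4]. The Yb fit was underconstrained, so three parameters were frozen at values rescaled from Er. It gave $g_\parallel=5.188(79)$ and $g_\perp=0.923(85)$. Susceptibility fits on the related sulfides gave isotropic moments [3], and rescaling alone gives weak anisotropy [5]. For CdYb₂Se₄, Guratinder *et al.* obtained $(g_\parallel,g_\perp)=(3.67,2.11)$ but noted that a wide range of parameters fits their data [6].

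Ambiguity of this kind has long been discussed [7], and it is now usually explored numerically [8,9]. In particular, Scheie found large uncertainties and competing minima for trigonal Yb³⁺ [8]. Analytic results exist for trigonal Ce³⁺, which has three parameters [10], and for tetragonal Yb³⁺, where Kutuzov and Skvortsova found all Hamiltonians with a given level scheme [11]. Expressions for the trigonal Yb³⁺ wavefunctions and $g$-factors are standard [5,12]. We know of no exact inversion or uniqueness proof for the six-parameter problem.

Below we give both. For Ho, Er and Tm we combine two known tools, moments of CEF levels [13] and the first-moment neutron sum rule [14], and resolve them by symmetry. For Yb we extend the eigenvector parametrization of Ref. [11] to trigonal symmetry and derive exact conditions linking the intensities to the $g$-factors. We then reexamine MgYb₂Se₄. No new measurements or numerical fits are reported.

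## II. Theoretical methods

We use the model of Ref. [4]: an isolated ion in a single $J$ multiplet, with

$$H=B_{20}O_{20}+B_{40}O_{40}+B_{43}O_{43}+B_{60}O_{60}+B_{63}O_{63}+B_{66}O_{66}.\tag{1}$$

Write $H_n$ for its rank-$n$ part and $X=J(J+1)$. The Stevens operators [15] are traceless and orthogonal under the trace. Their off-diagonal elements are

$$\langle m{+}3|O_{43}|m\rangle=\tfrac14\sigma L_\sigma,\quad \langle m{+}3|O_{63}|m\rangle=\tfrac14\sigma L_\sigma\phi_\sigma,\quad \langle m{+}3|O_{66}|m{-}3\rangle=\tfrac12L_\sigma L_{\sigma-6},\tag{2}$$

where $\sigma=2m+3$, $L_\sigma=\langle m{+}3|J_+^3|m\rangle$ and $\phi_\sigma=(11\sigma^2+61-12X)/4$. A rotation by $\pi$ about $z$ reverses $B_{43}$ and $B_{63}$ together. "Unique" will always mean unique up to this rotation.

Let level $i$ have energy $E_i$, degeneracy $N_i$ and projector $\Pi_i$. We assume no accidental degeneracies. In the dipole approximation, the powder intensity of the line $i\to j$ is proportional to $w_{ij}e^{-E_i/k_BT}/\mathcal Z(T)$, where $\mathcal Z$ is the partition function and

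$$w_{ij}=\sum_{a=x,y,z}\mathrm{tr}(\Pi_iJ_a\Pi_jJ_a),\qquad \sum_jw_{ij}=N_iX.\tag{3}$$

By the *complete spectrum* we mean the $E_i$, the $N_i$, and the inelastic weights $w_{ij}$ ($i\neq j$) up to one unknown common factor. The $N_i$ are observable because the temperature dependence of any line gives $\mathcal Z(T)$ up to a constant.

Let $P$ project onto $m\equiv0\pmod 3$ for integer $J$, and onto $m\equiv\frac32\pmod3$ for half-integer $J$. It commutes with $H$, and we write $i\in P$ for the levels in its range. For integer $J$ these are exactly the singlets, since time reversal pairs up all other states.

The operators $J_\pm$ take states out of $P$, while $J_z$ does not. Hence

$$\sum_{j\notin P}w_{ij}=\mathrm{tr}[\Pi_i(X-J_z^2)]\qquad(i\in P).\tag{4}$$

Summed over $i\in P$, this equals 120, 225, 270 and 27 for $J=6,\frac{15}2,8$ and $\frac72$, whatever the CEF parameters. Once the $P$ levels are identified, the spectrum therefore fixes its own absolute scale.

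## III. Inelastic neutron scattering

### A. CEF model inversion for Ho, Er and Tm

Define $\nu_\sigma=B_{43}+\phi_\sigma B_{63}$. Let $\Lambda=\nu_3(6L_9^2\nu_9-L_3^2\nu_3)$ for $J=6,8$, and $\Lambda=\nu_6\nu_{12}$ for $J=\frac{15}2$.

**Result 1.** *Let $J=6$, $\frac{15}2$ or $8$, and suppose that the complete spectrum and the $P$ levels are given. Then $B_{20}$, $B_{40}$, $B_{60}$ and $B_{43}^2$ are always determined. If $B_{43}\Lambda\ne0$, the whole Hamiltonian is unique and follows from Eqs. (6)–(11).*

For Tm and Ho the $P$ levels are the singlets, so no assignment is needed. For Er there are $\binom83=56$ possible assignments, and the result applies to each.

*Derivation.* Measure energies from the centroid and fix the scale with Eq. (4). A rank-$n$ tensor obeys $\sum_a[J_a,[J_a,H_n]]=n(n+1)H_n$, and so $\sum_aJ_aH_nJ_a=[X-n(n+1)/2]H_n$. Therefore $\sum_jw_{ij}(E_j-E_i)=-\mathrm{tr}[\Pi_i(3H_2+10H_4+21H_6)]$. Adding $21N_iE_i$ removes the rank-6 part:

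$$\gamma_i\equiv21N_iE_i+\sum_{j\neq i}w_{ij}(E_j-E_i)=\mathrm{tr}(\Pi_iG),\qquad G=18H_2+11H_4.\tag{5}$$

Three measurable sums now involve only the axial parameters:

$$\begin{aligned}
S_1&=\sum_{i\in P}N_iE_i=\mathrm{tr}(PH)=x_2+x_4+x_6,\\
S_2&=\sum_{i\in P}\gamma_i=\mathrm{tr}(PG)=18x_2+11x_4,\\
S_3&=XS_1-\sum_{i\in P,\,j\notin P}E_iw_{ij}=\mathrm{tr}(PJ_z^2H)=\rho_2x_2+\rho_4x_4+\rho_6x_6.
\end{aligned}\tag{6}$$

Here $x_n=B_{n0}\,\mathrm{tr}(PO_{n0})$ and $\rho_n=\mathrm{tr}(PJ_z^2O_{n0})/\mathrm{tr}(PO_{n0})$. The last line uses Eq. (4). With $\delta=18\rho_4-11\rho_2-7\rho_6$, the solution is

$$x_4=\frac{18(S_3-\rho_6S_1)-(\rho_2-\rho_6)S_2}{\delta},\quad x_2=\frac{S_2-11x_4}{18},\quad x_6=S_1-x_2-x_4.\tag{7}$$

Table I shows that $\delta$ and all three traces $\mathrm{tr}(PO_{n0})$ are nonzero. This gives $B_{20}$, $B_{40}$ and $B_{60}$, and hence the diagonal parts $H_D$ and $G_D$ of $H$ and $G$.

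**Table I.** Diagonal elements of the Stevens operators on $P$, and the constants that follow from them and from Eq. (2).

| | $J=6$ | $J=15/2$ | $J=8$ |
|---|---|---|---|
| $\lvert m\rvert$ | 0, 3, 6 | 3/2, 9/2, 15/2 | 0, 3, 6 |
| $O_{20}$ | 3(−14, −5, 22) | 3(−19, −1, 35) | 3(−24, −15, 12) |
| $O_{40}$ | 60(84, −54, 99) | 60(129, −201, 273) | 420(36, −3, −39) |
| $O_{60}$ | 7560(−40, 43, 22) | 13860(−25, 59, 65) | 13860(−120, 93, −78) |
| $\rho_2,\rho_4,\rho_6$ | 74.70, 35.38, 26.20 | 127.05, 57.59, 48.43 | −19.80, 59.63, 43.80 |
| $\delta$ | −368.3 | −699.9 | 984.5 |
| $\kappa$ | 6 259 680 | 19 958 400 | −73 347 120 |

The second moments are

$$\sum_iE_i\gamma_i=\mathrm{tr}(H_DG_D)+11B_{43}^2\,\mathrm{tr}\,O_{43}^2,\tag{8}$$

$$\sum_{i\in P}E_i\gamma_i=\mathrm{tr}(PH_DG_D)+11B_{43}^2\,\mathrm{tr}(PO_{43}^2)+11\kappa B_{43}B_{63},\tag{9}$$

$$\sum_iN_iE_i^2=\mathrm{tr}\,H_D^2+B_{43}^2\,\mathrm{tr}\,O_{43}^2+B_{63}^2\,\mathrm{tr}\,O_{63}^2+B_{66}^2\,\mathrm{tr}\,O_{66}^2.\tag{10}$$

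The constant in Eq. (9) is $\kappa=\mathrm{tr}(PO_{43}O_{63})=\frac14\sum_\sigma\sigma^2L_\sigma^2\phi_\sigma$, with $\sigma=3,9$ for integer $J$ and $\sigma=6,12$ for $J=\frac{15}2$. It is nonzero (Table I). Equation (8) gives $B_{43}^2$. If $B_{43}\neq0$, Eq. (9) then gives $B_{43}B_{63}$, and Eq. (10) gives $B_{66}^2$.

Only the sign of $B_{66}$ remains. In $\mathrm{tr}(PH^3)$, the terms odd in $B_{66}$ are closed paths with one step $\Delta m=\pm6$ and two steps $\Delta m=\mp3$. By Eq. (2),

$$\sum_{i\in P}N_iE_i^3=\mathrm{tr}(PH^3)\big|_{\text{even in }B_{66}}+\tfrac3{16}B_{66}\sum_{m\in P}\sigma(\sigma-6)L_\sigma^2L_{\sigma-6}^2\,\nu_\sigma\nu_{\sigma-6}.\tag{11}$$

The even part is already known. The last sum is $9L_3^2\Lambda$ for $J=6,8$ and $144L_6^2L_{12}^2\Lambda$ for $J=\frac{15}2$. The sign is therefore fixed whenever $\Lambda\neq0$. ∎

### B. CEF model inversion for Yb at base temperature

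For $J=\frac72$, $P$ contains only $|\pm\frac32\rangle$. All the $\rho_n$ are then equal and $\delta=0$, so a different method is needed.

Let $\epsilon$ be the energy of $|\pm\frac32\rangle$. The other three doublets are the eigenvectors $u=(x,y,z)$ of a real symmetric matrix $h$ in the basis $|\frac72\rangle,|\frac12\rangle,|-\frac52\rangle$, together with their Kramers partners. On these three states and $|\frac32\rangle$, the axial operators are $3(7,-5,1,-3)$, $60(7,9,-13,-3)$ and $1260(1,-5,-5,9)$. Together with Eq. (2), this gives

$$\begin{aligned}
B_{20}&=\frac{7h_{11}-5h_{22}+h_{33}-3\epsilon}{252},&B_{43}&=\frac{7h_{12}/\sqrt{35}-2h_{23}/\sqrt5}{66},\\
B_{40}&=\frac{7h_{11}+9h_{22}-13h_{33}-3\epsilon}{18480},&B_{63}&=\frac{2h_{12}/\sqrt{35}+h_{23}/\sqrt5}{396},\\
B_{60}&=\frac{h_{11}-5h_{22}-5h_{33}+9\epsilon}{166320},&B_{66}&=\frac{h_{13}}{360\sqrt7}.
\end{aligned}\tag{12}$$

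Up to a constant shift, this map is one-to-one and onto. Any four energies can thus be combined with any orthonormal frame $(u_0,u_1,u_2)$, and the weights depend on the frame alone. The rotation of Sec. II is $y\to-y$.

We use the normalization of Ref. [4], $I_{ij}=w_{ij}/2$. Define

$$Z=\mathrm{diag}(\tfrac72,\tfrac12,-\tfrac52),\qquad K=\begin{pmatrix}0&0&\sqrt7\\0&-4&0\\\sqrt7&0&0\end{pmatrix},\qquad D=\mathrm{diag}(0,\tfrac{15}2,6).$$

Here $Z$ represents $J_z$, $K$ represents $J_+$ acting on the Kramers partners, and $Z^2+K^2/2+D=\frac{63}4$. The intensities are

$$I_{ij}=(u_i^TZu_j)^2+\tfrac12(u_i^TKu_j)^2,\qquad d_i\equiv I_{i,3/2}=u_i^TDu_i.\tag{13}$$

For a doublet $u$, put $p=u^TZu$ and $k=u^TKu$. Its $g$-factors are $g_\parallel=\frac{16}7|p|$ and $g_\perp=\frac87|k|$. Its elastic weight is $e=p^2+k^2/2$, which is proportional to its powder Curie constant.

Suppose that $u$ is the ground doublet. Call its intensity to $|\pm\frac32\rangle$ $d$, and its other two intensities $I_a$ and $I_b$. Set

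$$\alpha=k+p+\tfrac72,\qquad\beta=k-p+\tfrac92,\qquad\upsilon=p+d-\tfrac72.$$

**Result 2.** *For any given level energies, a Hamiltonian with the values $(p,k,d,I_a,I_b)$ exists if and only if $\alpha,\beta,\upsilon,I_a,I_b\ge0$ and*

$$p^2+\tfrac12k^2+d+I_a+I_b=\tfrac{63}4,\tag{14}$$

$$4(d+p+2k)^2=7\alpha\beta,\tag{15}$$

$$I_aI_b\ge\alpha\beta\upsilon.\tag{16}$$

*There are then at most two such Hamiltonians, unless $I_a^2=I_b^2=\alpha\beta\upsilon$.*

*Derivation.* Let $\xi=\sqrt7x+z$ and $\eta=x+\sqrt7z$. Substituting $y^2=1-x^2-z^2$ gives

$$\alpha=\xi^2,\qquad\beta=\eta^2,\qquad d+p+2k=\tfrac{\sqrt7}2\xi\eta,\qquad\upsilon=\tfrac92y^2.\tag{17}$$

This proves Eq. (15) and $\alpha,\beta,\upsilon\geq0$.

Conversely, these conditions determine real $(\xi,\eta)$ up to a common sign. Put $x=(\sqrt7\xi-\eta)/6$ and $z=(\sqrt7\eta-\xi)/6$. Then $x^2+z^2=1-2\upsilon/9$, so $y=\pm\sqrt{2\upsilon/9}$ completes a unit vector with the required $(p,k,d)$. This vector is unique up to its overall sign and $y\to-y$.

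The two excited vectors form an orthonormal basis of the plane $u^\perp$. By Eq. (13), $I_a$ and $I_b$ are the diagonal elements in that basis of

$$M=\mathbf a\mathbf a^T+\tfrac12\mathbf b\mathbf b^T,\qquad\mathbf a=Zu-pu,\quad\mathbf b=Ku-ku.$$

The trace of $M$ is $\frac{63}4-d-e$, which is Eq. (14). Its determinant on $u^\perp$ is $\frac12\det(u,Zu,Ku)^2$. Row operations give

$$\det(u,Zu,Ku)=\det\begin{pmatrix}x&y&z\\3x&0&-3z\\4x+\sqrt7z&0&\sqrt7x+4z\end{pmatrix}=-3y\,\xi\eta,$$

so $\det M=\alpha\beta\upsilon$.

Let $\lambda_\pm$ be the eigenvalues of $M$ on $u^\perp$. In a basis rotated by $\tau$ from its eigenvectors,

$$I_a=\lambda_+\cos^2\tau+\lambda_-\sin^2\tau.\tag{18}$$

A solution exists exactly when $I_a$ lies between $\lambda_-$ and $\lambda_+$, which is Eq. (16). The solutions are $\pm\tau$, unless $\lambda_+=\lambda_-$. ∎

The solutions for measured *ratios* can now be listed explicitly. Write $(x,z)=\sqrt r\,(\cos\frac\varphi2,\sin\frac\varphi2)$ and $b=4+\sqrt7\sin\varphi$. Then

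$$p=\tfrac12+3r\cos\varphi,\qquad k=rb-4,\qquad d=\tfrac{15}2-r(\tfrac92+3\cos\varphi).$$

With $R=(I_a+I_b)/d$, Eq. (14) becomes

$$\left(9\cos^2\varphi+\tfrac12b^2\right)r^2-\left[\tfrac92+4b+R\left(\tfrac92+3\cos\varphi\right)\right]r+\tfrac{15}2R=0.\tag{19}$$

For each $\varphi$, keep the roots $r\in[0,1]$ that satisfy Eq. (16), and apply Eqs. (18) and (12). Repeating this for the three possible positions of $|\pm\frac32\rangle$ gives every solution with $d>0$. If $d=0$, the ground state is $|\pm\frac72\rangle$.

The one remaining case is a $|\pm\frac32\rangle$ ground state. Since $d_i\le\frac{15}2$ and $\sum_id_i=\frac{27}2$, no line can then carry more than $\frac59$ of the inelastic weight.

Equation (16) also shows what a missing line implies. If $I_b=0$, the ground doublet must lie on one of three curves:

$$\begin{aligned}
\alpha=0:&\quad d=7+p,&&I_a=\tfrac{21}8-\tfrac92p-\tfrac32p^2,&&-\tfrac74\le p\le\tfrac12;\\
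\beta=0:&\quad d=9-3p,&&I_a=-\tfrac{27}8+\tfrac{15}2p-\tfrac32p^2,&&\tfrac12\le p\le\tfrac{11}4;\\
\upsilon=0:&\quad d=6t=\tfrac72-p,&&I_a=\tfrac72+22t(1-t),&&k^2=28t(1-t),\ \ 0\le t\le1.
\end{aligned}\tag{20}$$

The ratio $I_a/d$ then fixes the $g$-factors through a quadratic equation on each curve. For $p\le0$ the first curve is $g_\parallel+2g_\perp=8$. The fit to CdYb₂Se₄, whose third line is unobserved, gives 7.89 for this sum [6].

### C. Effect of thermally populated levels in Yb

**Result 3.** *For all frames outside a set of measure zero, the complete spectrum determines the Yb³⁺ Hamiltonian uniquely. Neither the absolute scale nor the position of $|\pm\frac32\rangle$ needs to be known.*

*Derivation.* Let $H'$ have the same complete spectrum as $H$. There are two cases.

*(i) Both place $|\pm\frac32\rangle$ at the same level.* By Eq. (4) the scales agree, so all $d_i$, $I_{ij}$ and $e_i$ agree.

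For given $(d_0,e_0)$, the point $(p,k)$ lies on the ellipse $p^2+k^2/2=e_0$ and on the conic (15). Their quadratic parts, $p^2+k^2/2$ and $11p^2+16pk+9k^2$, have no common factor, so they meet in at most four points. Thus $u_0'$ is equivalent either to $u_0$ or to one of at most three other vectors.

Now rotate $u_1$ by an angle $\tau\in[0,\pi)$ within $u_0^\perp$. The pair $(d_1,I_{01})=(u_1^TDu_1,\,u_1^TMu_1)$ is an affine function of $(\cos2\tau,\sin2\tau)$. It traces a nondegenerate ellipse $\mathcal E(u_0)$ exactly once, provided the restrictions of $D$ and $M$ to $u_0^\perp$ do not commute.

This proviso is an analytic condition on $u_0$. It holds at $u_0=(1,1,0)/\sqrt2$: in the basis $(-1,1,0)/\sqrt2$, $(0,0,1)$, we have $D=\mathrm{diag}(\frac{15}4,6)$, while $M$ has a nonzero off-diagonal element. It therefore holds for almost every $u_0$. Fix such a $u_0$ with $y\neq0$.

If $u_0'$ is equivalent to $u_0$, the point on $\mathcal E(u_0)$ fixes $\tau$, and $H'$ is equivalent to $H$.

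If not, we claim that $\mathcal E(u_0')\ne\mathcal E(u_0)$. The extreme values of $d_1$ on $\mathcal E(u_0)$ are the eigenvalues of $D$ restricted to $u_0^\perp$. Their product is $u_0^T\,\mathrm{adj}(D)\,u_0=45x^2$. Equal ellipses would therefore give $x'^2=x^2$. With $d_0'=d_0$ and normalization, this gives $y'^2=y^2$, $z'^2=z^2$ and $p'=p$. Inequivalence then requires $x'z'=-xz\ne0$. But $k=2\sqrt7xz-4y^2$, so $e_0'=e_0$ forces $xzy^2=0$, a contradiction.

Each of the at most three other curves $\mathcal E(u_0')$ thus meets $\mathcal E(u_0)$ in at most four points. For almost every $u_0$, at most twelve angles $\tau$ are exceptional, so the exceptional frames have measure zero.

*(ii) $H'$ places $|\pm\frac32\rangle$ at the level occupied by $u_j$ in $H$.* Eliminating $p$ between Eq. (15) and $p^2=e-k^2/2$ shows that every doublet $u$ obeys the quartic equation

$$f(k;d,e)\equiv\left[\tfrac72k^2+(16d-56)k+4d^2+11e-\tfrac{441}4\right]^2-\left(e-\tfrac12k^2\right)(16k+8d-7)^2=0.\tag{21}$$

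Its leading coefficient is $561/4$. Any frame also obeys $\sum_ik_i=\mathrm{tr}K=-4$.

Let $F$ be the product of $k_0+k_1+k_2+4$ over all $4^3$ choices of roots of the three quartics $f(k;d_i,e_i)$. It is symmetric in the roots of each quartic, so it is a polynomial in the $d_i$ and $e_i$. Its coefficients are rational with denominators prime to 7. It vanishes on the data of every Hamiltonian.

By Eq. (4), the intensities of $H'$ are those of $H$ multiplied by $\frac{27}2/\sum_{i\neq j}I_{ij}$. Its values $(d_i',e_i')$ are therefore analytic functions of the frame of $H$, which we may take in the connected manifold SO(3). It suffices to find one frame at which $F(d',e')\ne0$.

Take the frame of pure $|m\rangle$ states, with $u_j=|\frac12\rangle$. The only nonzero inelastic intensities are $I_{7/2,5/2}=\frac72$, $I_{5/2,3/2}=6$ and $I_{3/2,1/2}=\frac{15}2$. The scale factor is $\frac95$, and

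$$(d',e')=(0,\tfrac{189}{20}),\quad(0,-\tfrac{27}{20}),\quad(\tfrac{27}2,-\tfrac{171}{20}).$$

We evaluate $F$ modulo 7. Expanding Eq. (21) gives

$$f\equiv2\left[(k+2d)^2-(e+3d^2)\right]^2\pmod7.$$

The three values of $e'+3d'^2$ are $0$, $6$ and $2$ modulo 7. Since $2\equiv3^2$, each factor of the reduced product is an element of $\mathbb F_7$ plus or minus $\sqrt6$. As 6 is not a square modulo 7, no factor vanishes. Hence $F\neq0$, and case (ii) occurs only on a set of measure zero. ∎

The exceptional set is not empty. Take the cubic eigenvectors

$$u_0=\frac{(-\sqrt5,\sqrt{14},\sqrt{35})}{\sqrt{54}},\qquad u_2=\frac{(\sqrt7,\sqrt{10},-1)}{\sqrt{18}},$$

with $u_1$ orthogonal to both. Equation (13) gives $I_{01}=d_0=\frac{35}6$ and $I_{12}=d_2=\frac92$. Exchanging the energies of $u_1$ and $|\pm\frac32\rangle$ therefore changes the Hamiltonian but leaves the powder spectrum unchanged at every temperature. Nearly cubic wavefunctions can thus be difficult to invert in practice, even when the solution is unique.

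### D. Results and interpretation

The parameters published for Ho, Er and Tm [2,4] all satisfy the conditions of Result 1:

- For Ho, $(\nu_3,\nu_9)=(0.43,1.07)B_{43}$ and $6L_9^2/L_3^2=2.36$.
- For Tm, $(\nu_3,\nu_9)=(1.47,0.39)B_{43}$ and $6L_9^2/L_3^2=0.79$.
- For Er, $(\nu_6,\nu_{12})=(0.78,1.61)B_{43}$.

No other Hamiltonian of the form (1) shares their complete spectra, given the level assignment in the case of Er. As a check of Eq. (6), take the tabulated Tm levels of Ref. [4], with singlets at 0, 0.88, 12.55, 27.92 and 48.41 meV. They give $S_1=-33.00$ meV, while the fitted parameters give $60B_{20}+10440B_{40}+680400B_{60}=-32.99$ meV.

For MgYb₂Se₄, Ref. [4] lists lines at 26.01, 29.13 and 54.95 meV with intensities 4.10, 5.99 and 0.13. The third line was not observed, and its values come from the fitted model. The strongest line carries more than $\frac59$ of the weight, which excludes a $|\pm\frac32\rangle$ ground state. Equation (19) gives all the remaining solutions.

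Two of them show how little these data constrain the anisotropy, even if the third line is accepted as listed.

*An XY doublet.* Place $|\pm\frac32\rangle$ at 29.13 meV, and set $p=0$ and $R=4.23/5.99$. Equations (14) and (15) have the solution $k=-3.3150$, $d=6.0107$. Choosing $\tau=0$ gives the ratios $4.097:5.99:0.133$, which match the published ones to every printed digit.

*An isotropic doublet.* Place $|\pm\frac32\rangle$ at 26.01 meV, and set $k=2p$ and $R=6.12/4.10$. There is a solution $p=-1.1266$, $d=4.7909$. Since $\alpha\beta\upsilon=0.067$ is below the required $I_aI_b=1.06$, Result 2 shows that the published ratios are reproduced exactly.

Table II lists both models. Their entries can be checked directly with Eqs. (12) and (13).

**Table II.** Three Hamiltonians for MgYb₂Se₄ with the same level energies and the same base-temperature intensity ratios. The $B_{nm}$ are in meV, and $g_{\rm rms}^2=(g_\parallel^2+2g_\perp^2)/3$. The last four rows of the first column are derived here from the values in Ref. [4].

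| | Ref. [4] | XY | Isotropic |
|---|---|---|---|
| $g_\parallel,\ g_\perp$ | 5.188, 0.923 | 0, 3.789 | 2.575, 2.575 |
| $u_0$ | | (−0.3711, 0.7469, 0.5517) | (−0.4590, 0.1911, 0.8677) |
| $u_1$ | | (−0.6338, 0.2304, −0.7383) | (−0.8226, 0.2777, −0.4963) |
| $u_2$ (54.95 meV) | | (−0.6786, −0.6237, 0.3879) | (−0.3358, −0.9415, 0.0298) |
| $B_{20}$ | −0.507 | 0.284 | −0.572 |
| $10^2B_{40}$ | 2.89 | 0.41 | 2.53 |
| $B_{43}$ | 0.310 | 0.589 | 0.267 |
| $10^4B_{60}$ | 1.98 | 4.32 | −1.86 |
| $10^3B_{63}$ | −2.30 | −3.40 | 2.88 |
| $10^3B_{66}$ | 1.33 | −2.41 | 11.9 |
| Ground-state intensities | 4.10, 5.99, 0.13 | 4.11, 6.01, 0.134 | 4.79, 7.00, 0.152 |
| $g_{\rm rms}$ | 3.09 | 3.09 | 2.58 |
| Intensity $d_1$ at 3.12 meV | 1.0 | 3.67 | 2.06 |
| Powder plateau ($\mu_B$) | 1.40 | 1.49 | 1.29 |
| Three-axis estimate ($\mu_B$) | 1.17 | 1.26 | 1.29 |

The XY model also matches the absolute intensities and the Curie constant of the published model to within 1%. The single-ion powder susceptibility at low temperature is proportional to $e/k_BT+2\sum_jI_j/E_j$, with $I_j$ and $E_j$ the ground-state intensities and excitation energies. It therefore cannot separate the two models either.

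If the unobserved line is instead taken to vanish, Eq. (20) leaves a complete list of six pairs $(g_\parallel,g_\perp)$:

- With $|\pm\frac32\rangle$ at 29.13 meV: (5.39, 0.92), (1.11, 3.44) and (2.83, 3.73).
- With $|\pm\frac32\rangle$ at 26.01 meV: (2.98, 2.42) and (4.11, 3.09).
- With $|\pm\frac32\rangle$ as the unobserved level: (8, 0).

The published result lies near the first of these. It is one branch among several, selected by freezing the rank-6 parameters.

## IV. Magnetization

Reference [4] also inferred strong anisotropy from a high-field magnetization well below that of an isotropic doublet. Its model curves were averages over fields along $x$, $y$ and $z$, which we take to be the local axes of Eq. (1). That average is exact in linear response but biased beyond it.

An isolated doublet in a field $B$ at angle $\theta$ to the local axis has a moment along the field, in units of $\mu_B$, of

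$$m(\theta)=\tfrac12\sqrt s\tanh(c\sqrt s),\qquad s=g_\parallel^2\cos^2\theta+g_\perp^2\sin^2\theta,\qquad c=\frac{\mu_BB}{2k_BT}.$$

The partial-fraction expansion of $\tanh$ gives

$$m=\sum_{n\ge1}\frac{4cs}{(2n-1)^2\pi^2+4c^2s},$$

which is strictly concave in $s$. Hence $m(\theta)\ge m(0)\cos^2\theta+m(\frac\pi2)\sin^2\theta$. Averaging over the sphere gives

$$\langle m\rangle\ge\tfrac13\left[m(0)+2m(\tfrac\pi2)\right].\tag{22}$$

The inequality is strict for any anisotropic doublet in a nonzero field. The three-axis average thus always underestimates its powder moment.

On the doublet's saturation plateau, the three-axis estimate is $(g_\parallel+2g_\perp)/6$. The exact value for $g_\parallel>g_\perp$ is

$$\langle m\rangle=\frac14\left[g_\parallel+\frac{g_\perp^2}{\Delta}\,\mathrm{arsinh}\frac{\Delta}{g_\perp}\right],\qquad\Delta=\sqrt{g_\parallel^2-g_\perp^2}.\tag{23}$$

For the published $g$-factors these are $1.17\,\mu_B$ and $1.40\,\mu_B$, respectively. The isotropic octahedral doublet, with $g=\frac83$, gives $1.33\,\mu_B$.

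Correct averaging therefore reverses the comparison: the anisotropic model saturates *above* the isotropic one. A low measured moment is no evidence for that model. Antiferromagnetic exchange is a plausible cause, as proposed for CdYb₂Se₄ [6].

## V. Discussion and conclusions

A complete powder spectrum generically determines the trigonal CEF in all four spinels MgRE₂Se₄, with an assignment of levels required only for Er. For Ho, Er and Tm the inverse is given by explicit sum rules. For Yb, Result 2 gives the exact solution set at base temperature, and Result 3 shows that thermally excited lines remove the ambiguity. The derivations use only $J$ and the site symmetry. They therefore apply also to Tb³⁺ and Dy³⁺, and to the pyrochlore oxides and delafossites.

These statements assume one $J$ multiplet, negligible exchange and magnetoelastic coupling, and resolved lines. They do not reduce the error bars of existing fits to overlapping peaks, and they do not exclude near-degenerate fits to noisy data [8].

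We have not determined the true $g$-tensor of MgYb₂Se₄. Microscopic estimates may disfavor the small $B_{40}$ of our XY example or the large $B_{66}$ of our isotropic one. What we have shown is that the published spectrum allows easy-axis, isotropic and easy-plane moments, so the quoted uncertainties depend on that additional input.

The transition between the two observed excited doublets, at 3.12 meV, offers a direct test. After the Boltzmann factors are removed, its intensity relative to the 29.13 meV line is 0.16, 0.61 and 0.29 for the published, XY and isotropic models. A warm measurement at low incident energy could separate them.
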